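\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Hochschild cohomology ring of preprojective algebras]{A uniform computation of the Hochschild cohomology ring of preprojective algebras of type D and E}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

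\section{Introduction}
In this paper, we give a short proof of Eu's theorem \cite{Eu1} on the cup product in $HH^*(A)$, where $A$ is the preprojective algebra of a quiver of type D or E in characteristic zero. The graded spaces $HH^i(A)$ were determined by Etingof and Eu \cite{EE}. Type A had been treated earlier by Erdmann and Snashall \cite{ES1}.

The proof in \cite{Eu1} goes through the Dynkin diagrams one at a time, using explicit bases, central elements and cocycles. For the vanishing of $HH^2(A)\cdot HH^4(A)$ it also needs the Batalin--Vilkovisky structure of \cite{Eu2}. Eu and Schedler \cite{EuS} simplified the description of the ring and extended it to $\mathbb Z$, by constructing Batalin--Vilkovisky and Frobenius algebra structures on the stable Hochschild cohomology of periodic Calabi--Yau Frobenius algebras. The proof below needs none of this theory and makes no case distinctions.

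The method is as follows. Let $\theta\in HH^1(A)$ be half the Euler derivation and $\varphi\in HH^6(A)$ the periodicity class. Once $\varphi$ is inverted, the Gerstenhaber bracket with $\varphi$ gives an odd derivation $\partial$ with $\partial\theta=1$. The ring then splits as $S\oplus\theta S$, where $S=\ker\partial$ is a \emph{subalgebra} which can be read off from the grading. Inside $S$, all the required vanishing holds for degree reasons. The nonzero products come from two cochain formulas, and the two matrices in the theorem are derivatives of Hilbert series at $t=1$.

We use the standard structure of $A$ (Section \ref{prelim}), the additive results of \cite{EE} in terms of which the theorem is stated, and Gerstenhaber's Leibniz rule \cite{G}. No result of \cite{Eu1}, \cite{Eu2} or \cite{EuS} is used. The theorem takes the multiplication in the center of $A$ as given, so we do not reproduce the lists of central elements and cocycles in \cite{Eu1}.

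Several ingredients have precedents. The Euler class was used as a homotopy for the bracket with an invertible class by Muro \cite{M}, in work on enhancements of triangulated categories; see also \cite{JM}. The Cartan identity for $\theta$ is a similar homotopy formula, with the Connes differential in place of the derivation $\partial$. In \cite{Eu2} it is applied in the opposite direction, to deduce the Connes differential and the bracket from the known product. Lemma \ref{formulas} condenses chain map computations from \cite[Sections 15 and 16]{Eu1}. That paper also differentiates Hilbert series for $E_7$ and $E_8$, and observes the closed form of $M_\beta$ after computing all cases. A formula like ours for $\alpha$ appears for type T in \cite{Eu3}.

\section{Preliminaries}\label{prelim}

\subsection{Quivers and the preprojective algebra}
We work over $\CC$. Everything is defined over $\mathbb Q$, so the results hold over any field of characteristic zero.

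Let $Q$ be a quiver of type D or E with vertex set $I$. Its double $\bar Q=Q\cup Q^*$ has a reverse arrow $a^*$ for each arrow $a\in Q$. For $a\in Q$ put $a^{**}=a$, $\epsilon_a=1$ and $\epsilon_{a^*}=-1$. The preprojective algebra is
\[
A=\CC\bar Q\Big/\Big(\sum_{a\in\bar Q}\epsilon_aaa^*\Big),
\]
graded by path length. For a graded space $M$, we write $M(d)$ for the part of degree $d$, and $M[n]$ for $M$ with all degrees raised by $n$. Put $R=A(0)=\bigoplus_{i\in I}\CC e_i=\CC^I$ and $V=A(1)$. Unadorned tensor products are over $R$.

\subsection{Root system parameters and Hilbert series}
Let $h$ be the Coxeter number, which is even in types D and E. Let $\nu$ be the involution of the diagram induced by $-w_0$, where $w_0$ is the longest element of the Weyl group. Let $P$ be the permutation matrix of $\nu$ and $F\subset I$ its set of fixed vertices. Up to isomorphism $A$ does not depend on the orientation, and as in \cite{Eu1} we orient $Q$ so that $\nu$ preserves it.

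Let $C$ be the adjacency matrix of $\bar Q$. By \cite[Theorem 2.3]{MOV},
\begin{equation}\label{hilbert}
H_A(t):=\Big(\sum_d t^d\dim e_iA(d)e_j\Big)_{i,j\in I}=(1+Pt^h)(1-Ct+t^2)^{-1}.
\end{equation}
The top degree part of $A$ is $A(h-2)$. It is the direct sum of the lines $e_iA(h-2)e_{\nu(i)}$, $i\in I$.

\begin{definition}
The signed adjacency matrix $C^\epsilon$ is the skew-symmetric $F\times F$ matrix with $C^\epsilon_{ij}=-\epsilon_a$ if $e_iVe_j$ is spanned by an arrow $a$, and $C^\epsilon_{ij}=0$ if $e_iVe_j=0$.
\end{definition}

\subsection{The Frobenius form and the Nakayama automorphism}
Let $\eta$ be the involutive automorphism of $A$ given by
\[
\eta(e_i)=e_{\nu(i)},\qquad \eta(a)=-\epsilon_a\,\nu(a)\quad(a\in\bar Q).
\]
The algebra $A$ is Frobenius with Nakayama automorphism $\eta$ (see \cite{ES2} and \cite[Section 4]{BBK}). More precisely, there is a linear function $\tau:A\to\CC$, vanishing outside degree $h-2$, such that the form $\tau(uv)$ is nondegenerate and $\tau(uv)=\tau(v\eta(u))$. In particular $\tau\eta=\tau$.

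Define $\omega_i\in e_iA(h-2)e_{\nu(i)}$ by $\tau(\omega_i)=1$, so that $\eta(\omega_i)=\omega_{\nu(i)}$. Let $B$ be any homogeneous basis of $A$, and define the dual basis by $\tau(bc^\vee)=\delta_{bc}$ for $b,c\in B$.

\subsection{The Schofield resolution}
Let $\cN$ be the bimodule $A$ with right action twisted by $\eta$. By a theorem of Schofield (see \cite{ES2}, \cite{BBK}; we use the conventions of \cite[Subsection 4.1]{EE}), the sequence of graded bimodules
\begin{equation}\label{schofield}
0\to\cN[h]\xrightarrow{\iota}A\otimes A[2]\xrightarrow{d_2}A\otimes V\otimes A\xrightarrow{d_1}A\otimes A\xrightarrow{d_0}A\to0
\end{equation}
is exact, where $d_0$ is the multiplication and
\begin{gather*}
d_1(1\otimes a\otimes1)=a\otimes1-1\otimes a,\qquad \iota(1)=\sum_{b\in B}b\otimes b^\vee,\\
d_2(1\otimes1)=\sum_{a\in\bar Q}\epsilon_a(a\otimes a^*\otimes1+1\otimes a\otimes a^*).
\end{gather*}
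Call the three middle terms $\cP_2,\cP_1,\cP_0$. Put
\[
\cP_{j+3}=\cP_j\otimes_A\cN[h],\qquad d_3=\iota\circ(d_0\otimes1),\qquad d_{j+3}=d_j\otimes1\quad(j\geq1).
\]
This is a projective bimodule resolution of $A$. Since $\cN\otimes_A\cN=A$, it is periodic, with $\cP_{j+6}=\cP_j[2h]$.

\section{Hochschild cohomology}\label{additive}
The spaces $HH^m=HH^m(A)$ are the cohomology of the complex $\cC^m=\mathrm{Hom}_{A^e}(\cP_m,A)$. The word \emph{degree} will always refer to the grading induced by path length.

We record a cochain by its values on generators. Let $\sigma=\eta^n$. A cochain in $\cC^{3n}$ or $\cC^{3n+2}$ is then an element of $\bigoplus_ie_iA\sigma(e_i)$. A cochain $x\in\cC^{3n+1}$ assigns to each arrow $a\in e_iVe_j$ an element $x(a)\in e_iA\sigma(e_j)$. The differential $\cC^{3n+2}\to\cC^{3n+3}$ is
\begin{equation}\label{norm}
x\mapsto\sum_{b\in B}b\,x\,\sigma(b^\vee).
\end{equation}

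The equalities $\cC^{i+6}=\cC^i[-2h]$ induce maps $\varphi_i:HH^i\to HH^{i+6}$, which are bijective for $i\geq1$ and surjective for $i=0$. There are also pairings
\begin{equation}\label{pairings}
\begin{aligned}
(x,y)&=\tau(xy)&&\text{on }\cC^0\times\cC^5,\ \ \cC^6\times\cC^5\text{ and }\cC^2\times\cC^3,\\
(x,y)&=\sum_{a\in\bar Q}\epsilon_a\tau\big(x(a)y(a^*)\big)&&\text{on }\cC^1\times\cC^4,
\end{aligned}
\end{equation}
where the products on the right are taken in $A$.

\begin{definition}
We put
\[
U=\bigoplus_{d<h-2}HH^0(d),\qquad L=HH^0(h-2),\qquad K=HH^2,\qquad Y=HH^6(-h-2).
\]
\end{definition}
In \cite{Eu1} these spaces are written $U[-2]$, $L[h-2]$, $K[-2]$ and $Y[-h-2]$. The space $L$ has basis $\omega_i$, $i\in F$, and $Y=\varphi_0(L)$. We have $U=\CC\oplus U_+$, where $U_+$ is the part of positive degree.

\begin{theorem}[Etingof--Eu \cite{EE}]\label{EE}\leavevmode
\begin{enumerate}
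\item The spaces $U$ and $HH^1$ lie in degrees $0\leq d\leq h-4$, and $K$ lies in degree $-2$. The map $\varphi_0$ is injective on $U$, and $HH^6=\varphi_0(U)\oplus Y$.
\item The pairings \eqref{pairings} identify $HH^3$, $HH^4$ and $HH^5$ with the duals of $HH^2$, $HH^1$ and $HH^6$, respectively.
\end{enumerate}
\end{theorem}
Part (1) is contained in \cite[Section 3]{EE}, where the degrees of $U$ and $HH^1$ are found to be $2m-2$ for the exponents $m<h/2$. The bound $h-4$ follows because $h$ is even. Part (2) expresses that the differentials are adjoint up to sign \cite[Subsections 4.3 and 4.5]{EE}. The one differential not checked there is $\cC^2\to\cC^3$. It kills paths of positive length and sends $e_j$ to $\sum_i\dim(e_iAe_j)\,\omega_i$, so it is self-adjoint because $H_A(1)$ is symmetric.

It follows that $HH^3=K^*$ lies in degree $-2$, that $HH^4$ lies in degrees $-h\leq d\leq-4$, and that
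\[
HH^5=U^*\oplus Y^*,
\]
with $U^*$ in degrees $-h\leq d\leq-4$ and $Y^*$ in degree $-h-2$. We also write $y(x)$ for $(x,y)$.

\section{Results about the product}
Let $\varphi=\varphi_0(1)\in HH^6$, which has degree $-2h$. Let $\theta\in HH^1$ be the class of the derivation $v\mapsto\frac12\deg(v)v$, which has degree $0$.

This is the class called $\theta_0$ in \cite{Eu1}, where it is represented by $a\mapsto0$, $a^*\mapsto a^*$ for $a\in Q$. Indeed, since $Q$ is a tree, there is $\rho\in R$ with $\rho a-a\rho=\epsilon_aa$ for all $a\in\bar Q$, and the two derivations differ by $\frac12\mathrm{ad}\,\rho$.

We will prove in Proposition \ref{splitting} that $u\mapsto\theta u$ is an isomorphism $U\to HH^1$. As in \cite{Eu1}, we use it to identify $HH^1$ with $U$, and dually $HH^4$ with $U^*$. The spaces $HH^4(-4)$ and $HH^5(-4)$ are then lines, spanned by the elements $\zeta_0$ and $\psi_0$ with $\zeta_0(\theta)=1$ and $\psi_0(1)=1$. For $u,v\in U$, let $\overline{uv}$ be the $U$-component of $uv\in U\oplus L$.

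\begin{theorem}[Eu \cite{Eu1}]\label{main}
For $Q$ of type D or E, the product in $HH^*(A)$ is as follows.
\begin{enumerate}
\item Multiplication by $\varphi$ is the map $\varphi_i$ on $HH^i$, for all $i\geq0$. By graded commutativity, the ring is therefore determined by the products $HH^i\times HH^j\to HH^{i+j}$ with $0\leq i\leq j\leq5$.
\item ($HH^0$-action)
\begin{enumerate}
\item An element $u\in U_+$ acts on $HH^1=U$ by $v\mapsto\overline{uv}$. It acts on $HH^4=U^*$ and on $U^*\subset HH^5$ by $(uf)(v)=f(\overline{uv})$. It annihilates $L$, $HH^2$, $HH^3$ and $Y^*$.
\item An element $l\in L$ annihilates $HH^1,\dots,HH^4$ and $U^*\subset HH^5$. For $y\in Y^*$ we have $ly=y(\varphi_0(l))\,\psi_0$.
\end{enumerate}
\item (Zero products) Let $1\leq i\leq j\leq5$ and $(i,j)\neq(1,5),(5,5)$. If $i+j\geq6$, or if $i$ and $j$ are both odd, then $HH^i\cdot HH^j=0$.
\item ($HH^1$-products)
\begin{enumerate}
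\item The product $HH^1\times HH^4=U\times U^*\to HH^5$ agrees with the action of $U\subset HH^0$ on $U^*\subset HH^5$.
\item The subspace $U_+\subset HH^1$ annihilates $HH^2$ and $HH^5$.
\item Multiplication by $\theta$ is zero on $U^*\subset HH^5$ and gives isomorphisms
\[
\alpha:K\to K^*,\qquad\beta:Y^*\to Y.
\]
The form $\alpha(x,x'):=\alpha(x')(x)$ on $K$ is symmetric, and the form $\beta(y,y'):=y(\beta(y'))$ on $Y^*$ is skew-symmetric.
\end{enumerate}
\item ($HH^2$-products) For $x,x'\in K$ and $y\in K^*$,
\[
xx'=\alpha(x,x')\,\zeta_0,\qquad xy=y(x)\,\psi_0.
\]
\item ($HH^5\times HH^5\to HH^{10}$) The subspace $U^*\subset HH^5$ annihilates $HH^5$. For $y,y'\in Y^*$,
\[
yy'=-\beta(y,y')\,\varphi_4(\zeta_0).
\]
\item (The maps $\alpha$ and $\beta$) In terms of cocycles, $K=\ker(P+1)\subset\CC^I$ and $Y^*=\im C^\epsilon\subset\CC^F$. We have
\[
\alpha(x,x')=-\tfrac h2\,x^T(2-C)^{-1}x',\qquad
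\beta(C^\epsilon e_j)=\tfrac h2\,\varphi_0(\omega_j)\quad(j\in F).
\]
\end{enumerate}
\end{theorem}

Parts (1)--(6) are numbered as in \cite[Section 4]{Eu1}. Part (7) gives the matrices $M_\alpha$ and $M_\beta$ of that paper; see Remark \ref{matrices}.

\section{Some basic facts about the cup product}

\subsection{Two product formulas}
Let $x\in\cC^i$ and $y\in\cC^m$ be cocycles. Choose bimodule maps $y_j:\cP_{m+j}\to\cP_j$ with $d_0y_0=y$ and $d_jy_j=y_{j-1}d_{m+j}$. The cup product of the two classes is represented by $x\cup y=x\circ y_i$.

Note that the $1$-cocycles are exactly the restrictions to arrows of the derivations of $A$ which vanish on $R$. The cocycle condition says that the defining relation of $A$ is respected.

\begin{lemma}\label{formulas}
Let $y\in\cC^m$ be a cocycle, let $n=\lfloor m/3\rfloor$, and let $\sigma=\eta^n$.
\begin{enumerate}
\item If $m=3n$, then $x\cup y$ is obtained by multiplying the values of $x$ on generators on the right by $y\in A$.
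\item If $D$ is a derivation of $A$ vanishing on $R$, then
\[
D\cup y=\begin{cases}
\sum_{a\in\bar Q}\epsilon_aD(a)\,y(a^*)&\text{if }m=3n+1,\\[2pt]
\sum_{b\in B}D(b)\,y\,\sigma(b^\vee)&\text{if }m=3n+2.
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the degree shifts.

(1) The cocycle $y$ factors through a map $\bar y:\operatorname{coker}d_{3n+1}=\cN^{\otimes_An}\to A$ with $\bar y(1)=y$. Take $y_j=1\otimes\bar y:\cP_j\otimes_A\cN^{\otimes_An}\to\cP_j$.

(2) Define the linear map $\hat D:A\otimes A\to A$ by $\hat D(u\otimes v)=D(u)v$. Then $\hat Dd_1(u\otimes a\otimes v)=uD(a)v$, so $\hat Dd_1$ is the cocycle attached to $D$. Hence
\[
D\cup y=\hat Dd_1y_1=\hat Dy_0d_{m+1}.
\]
Split off the leftmost factor $A$ of $\cP_m$ and take $y_0(u\otimes w)=u\otimes y(1\otimes w)$. Then $\hat Dy_0(u\otimes w)=D(u)y(1\otimes w)$. Now insert the formulas for $d_2$ and $\iota$, and use $D(1)=0$.
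\end{proof}

Taking $y=1\in\cC^6$ in Lemma \ref{formulas}(1) proves Theorem \ref{main}(1).

The function $\tau$ on $\cC^5$ is the pairing with $1$, so it descends to $HH^5$, and $\tau(\psi_0)=1$. Comparing \eqref{pairings} with the cases $m=0,4,3$ of the lemma gives the following.

\begin{corollary}\label{trace}
For $i=0,1,2$, $x\in HH^i$ and $y\in HH^{5-i}$, we have $y(x)=\tau(xy)$, where $xy$ is the cup product.
\end{corollary}

\subsection{The Gerstenhaber bracket}
We recall from \cite{G} that the cup product is graded commutative, and that there is a bracket $HH^i\times HH^p\to HH^{i+p-1}$ satisfying
\begin{equation}\label{leibniz}
[xy,w]=[x,w]y+(-1)^{i(p-1)}x[y,w]\qquad(x\in HH^i,\ w\in HH^p).
\end{equation}
The bracket is defined by substituting bar cochains into one another, so it adds degrees. For a derivation $D$ it is
\[
[D,w](v_1,\dots,v_p)=D\big(w(v_1,\dots,v_p)\big)-\sum_kw(v_1,\dots,Dv_k,\dots,v_p).
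\]
In particular $[\theta,w]=\frac12\deg(w)w$ for homogeneous $w$, and so
\begin{equation}\label{weight}
[\theta,\varphi]=-h\varphi.
\end{equation}

\section{The subalgebra $S$}
Let $\cH=HH^*[\varphi^{-1}]$. By Theorem \ref{main}(1), we have $\cH^i=HH^i$ for $i\geq1$ and $\cH^0=U\oplus\varphi^{-1}Y$. So every product with values in $HH^i$, $i\geq1$, can be computed in $\cH$.

By Section \ref{additive}, $\cH$ is the direct sum of the eight spaces in the following table and their multiples by $\varphi^n$, $n\neq0$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
\text{degrees}&\text{lower space}&\text{upper space}\\
\hline
0\leq d\leq h-4&U\subset\cH^0&\cH^1\\
d=-2&K=\cH^2&K^*=\cH^3\\
-h\leq d\leq-4&\cH^4&U^*\subset\cH^5\\
d=-h-2&Y^*\subset\cH^5&Y\subset\cH^6\\
\hline
\end{array}
\end{equation}

\begin{definition}
Let $S=\bigoplus_{i\in\mathbb Z}S^i$ be the sum of the lower spaces and their multiples by powers of $\varphi$. That is, $S^{i+6}=\varphi S^i$ and
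\[
S^0=U,\quad S^1=0,\quad S^2=K,\quad S^3=0,\quad S^4=HH^4,\quad S^5=Y^*.
\]
\end{definition}

\begin{proposition}\label{splitting}
The space $S$ is a subalgebra of $\cH$. Multiplication by $\theta$ maps each lower space in \eqref{table} isomorphically onto the upper space in the same row. In particular $\cH=S\oplus\theta S$.
\end{proposition}
\begin{proof}
We have $[\varphi,\varphi]\in HH^{11}(-4h)=0$. By \eqref{leibniz}, the odd derivation $[-,\varphi]$ therefore commutes with multiplication by $\varphi$, and so it extends to $\cH$. Put
\[
\partial x=-\tfrac1h\,\varphi^{-1}[x,\varphi].
\]
This is an odd derivation which maps $\cH^i$ to $\cH^{i-1}$ and preserves degrees. By \eqref{weight}, $\partial\theta=1$. Hence
\begin{equation}\label{homotopy}
\partial(\theta x)+\theta\,\partial x=x\qquad(x\in\cH).
\end{equation}

The four ranges of degrees in \eqref{table} are disjoint, and together they lie in an interval of length less than $2h$. Since $\deg\varphi=-2h$, each degree $d$ occurs in at most one row of at most one translate of the table. Thus
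\[
\cH(d)=\cH^i(d)\oplus\cH^{i+1}(d)
\]
for some $i$, where the first summand is $S(d)$. It follows that $\partial$ kills the first summand and $\theta$ kills the second. By \eqref{homotopy}, $\theta$ and $\partial$ are then mutually inverse isomorphisms between the two summands. Therefore $S=\ker\partial$, and the kernel of a derivation is a subalgebra.
\end{proof}

\begin{corollary}\label{vanishing}
We have $U_+(S^2+S^5)=0$ and $(S^2+S^4)(S^4+S^5)=0$. For $u,v\in U$, the product $uv$ equals $\overline{uv}$ in $\cH$.
\end{corollary}
\begin{proof}
The spaces $S^2$ and $S^5$ are stable under $U_+\subset S^0$, and each lies in a single degree. This gives the first claim.

Next, $S^2S^5\subset S^7=0$ and $S^4S^5\subset S^9=0$. The space $S^2S^4$ lies in degrees $\geq-h-2$, whereas $S^6=\varphi U$ lies in degrees $\leq-h-4$. The space $S^4S^4$ lies in degrees $\geq-2h$, whereas $S^8=\varphi K$ lies in degree $-2h-2$. So these two products vanish as well.

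Finally, the image of $uv-\overline{uv}\in L$ in $\cH$ lies in $S^0\cap\varphi^{-1}Y=0$.
\end{proof}

For $\zeta\in HH^4$ and $u\in U$, Corollary \ref{trace} gives
\begin{equation}\label{thetazeta}
(\theta\zeta)(u)=\tau(u\theta\zeta)=\zeta(\theta u).
\end{equation}
In other words, $\theta:HH^4=U^*\to U^*\subset HH^5$ is the identity map. In particular $\theta\zeta_0=\psi_0$.

\section{Products involving $HH^0(A)$}
We prove Theorem \ref{main}(2). Here and below we use $\theta^2=0$, which holds by graded commutativity.

\subsection{The $U_+$-action}
Let $u\in U_+$ and $v\in U$. By Corollary \ref{vanishing}, $u(\theta v)=\theta\,\overline{uv}$, which is the stated action on $HH^1$. The subspace $U^*=\theta S^4$ of $HH^5$ is stable under $u$, and for $f$ in it we have
\[
(uf)(v)=\tau(vuf)=f(\overline{uv}).
\]
By \eqref{thetazeta}, the same formula holds on $HH^4$. By Corollary \ref{vanishing}, $u$ annihilates $HH^2=S^2$, $HH^3=\theta S^2$ and $Y^*=S^5$. It annihilates $L$ because $L$ lies in the top degree of $A$.

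\subsection{The $L$-action}
The image of $L$ in $\cH$ is $\varphi^{-1}Y=\varphi^{-1}\theta S^5$. It annihilates $\theta S$, which contains $HH^1$, $HH^3$ and $U^*\subset HH^5$. It annihilates $HH^2=S^2$ and $HH^4=S^4$ by Corollary \ref{vanishing}.

For $l\in L$ and $y\in Y^*$, the product $ly$ lies in $HH^5(-4)=\CC\psi_0$. Its coefficient is $\tau(ly)=y(\varphi_0(l))$.

\section{Products involving $HH^1(A),\dots,HH^5(A)$}
We prove Theorem \ref{main}(3)--(6).

\subsection{Zero products}
Since $HH^1$ and $HH^3$ lie in $\theta S$, the products with $(i,j)=(1,1),(1,3),(3,3)$ vanish. In the remaining cases of (3) we have $i\in\{2,3,4\}$ and $j\in\{4,5\}$. Put $\Lambda=\CC\oplus\CC\theta$. Then
\[
HH^2,\ HH^3,\ HH^4,\ \theta S^4\subset\Lambda(S^2+S^4),\qquad HH^4,\ HH^5\subset\Lambda(S^4+S^5).
\]
By Corollary \ref{vanishing}, each space in the first list annihilates each space in the second. This proves (3), and also the first claim of (6), since $U^*=\theta S^4$.

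\subsection{$HH^1(A)$-products}
For $u\in U$ and $\zeta\in HH^4$ we have $(\theta u)\zeta=u(\theta\zeta)$. Together with \eqref{thetazeta}, this is (4a).

All of $HH^1=\theta U$ annihilates $U^*=\theta S^4$, and $\theta U_+$ annihilates $S^2$ and $S^5$. This gives (4b) and the first claim of (4c). The maps $\alpha$ and $\beta$ are isomorphisms by Proposition \ref{splitting}. By Corollary \ref{trace},
\begin{equation}\label{forms}
\alpha(x,x')=\tau(\theta xx'),\qquad\beta(y,y')=\tau(\varphi^{-1}\theta y'y).
\end{equation}
Elements of $HH^2$ commute and elements of $HH^5$ anticommute. So $\alpha$ is symmetric and $\beta$ is skew-symmetric, which completes (4).

\subsection{$HH^2(A)$-products and $HH^5(A)\times HH^5(A)$}
By degrees,
\[
K\cdot K\subset\CC\zeta_0,\qquad K\cdot K^*\subset\CC\psi_0,\qquad Y^*\cdot Y^*\subset\CC\varphi\zeta_0.
\]
We find the coefficients from $\tau(\theta\zeta_0)=\tau(\psi_0)=1$, using \eqref{forms} and Corollary \ref{trace}. For $x,x'\in K$, the coefficient of $xx'$ is $\tau(\theta xx')=\alpha(x,x')$. For $x\in K$ and $y\in K^*$, the coefficient of $xy$ is $\tau(xy)=y(x)$. For $y,y'\in Y^*$, the coefficient of $yy'$ is $\tau(\varphi^{-1}\theta yy')=-\beta(y,y')$. This proves (5) and (6).

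\section{The matrices $M_\alpha$ and $M_\beta$}
It remains to prove Theorem \ref{main}(7).

\subsection{Reduction to Hilbert series}
Let $n\in\{0,1\}$ and $\sigma=\eta^n$. Put $J=I$ if $n=0$ and $J=F$ if $n=1$. Define the $J\times J$ matrix
\[
H^\sigma(t)_{ij}=\sum_dt^d\,\tr\big(\sigma|_{e_iA(d)e_j}\big),
\]
which equals $H_A(t)$ when $n=0$.

In degree $-nh-2$, the spaces $\cC^{3n+1}$ and $\cC^{3n+4}$ vanish, $\cC^{3n+2}$ has basis $(e_j)_{j\in J}$, and $\cC^{3n+3}$ has basis $(\omega_i)_{i\in J}$. The kernel and cokernel of the differential between the last two spaces are therefore $K$ and $K^*$ if $n=0$, and $Y^*$ and $Y$ if $n=1$.

\begin{lemma}\label{derivative}
In these bases the differential is $H^\sigma(1)$. Multiplication by $\theta$, from its kernel to its cokernel, is induced by $\frac12\frac{d}{dt}H^\sigma(t)\big|_{t=1}$.
\end{lemma}
\begin{proof}
The coefficient of $\omega_i$ in an element $w\in A(h-2)$ is $\tau(e_iw)$. For $i,j\in J$ we have $\tau(e_ibe_j\sigma(b^\vee))=\tau(e_i\sigma(b)e_jb^\vee)$, because $\tau\sigma=\tau$. This is the diagonal entry at $b$ of the operator $v\mapsto e_i\sigma(v)e_j$. Hence
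\[
\sum_{b\in B}t^{\deg b}\,b\,e_j\,\sigma(b^\vee)=\sum_{i\in J}H^\sigma(t)_{ij}\,\omega_i.
\]
At $t=1$ the left side is \eqref{norm}. Half of its derivative at $t=1$ is the formula for multiplication by $\theta$ in Lemma \ref{formulas}(2).
\end{proof}

\subsection{The map $\alpha$}
The Cartan matrix $2-C$ is invertible and commutes with $P$. So \eqref{hilbert} gives $K=\ker H_A(1)=\ker(P+1)$, and for $x'\in K$,
\[
H_A(t)x'=(1-t^h)(1-Ct+t^2)^{-1}x'.
\]
Half the derivative at $t=1$ is $-\frac h2(2-C)^{-1}x'$. Since $(e_i,\omega_j)=\delta_{ij}$, we obtain $\alpha(x,x')=-\frac h2\,x^T(2-C)^{-1}x'$.

\subsection{The map $\beta$}
We need the analogue of \eqref{hilbert} for $\sigma=\eta$.

\begin{lemma}\label{twisted}
We have $H^\eta(t)\,(1-C^\epsilon t-t^2)=1-t^h$.
\end{lemma}
\begin{proof}
All terms of \eqref{schofield} are projective right $A$-modules, so the sequence stays exact under $-\otimes_AR$. Its first term becomes a space of dimension $|I|$ in degree $h$, which must map onto the top degree part of $A[2]$. We get the exact sequence of graded $R$-bimodules
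\[
0\to A(h-2)[2]\to A[2]\to A\otimes V\to A\to R\to0,
\]
with middle maps $u\mapsto\sum_a\epsilon_aua\otimes a^*$ and $u\otimes a\mapsto ua$.

The map $\eta\otimes\eta$ changes the sign of $\sum_a\epsilon_aa\otimes a^*$. So the sequence has an automorphism which is $-\eta$ on the first two terms and is induced by $\eta$ on the last three. We take its graded traces on $e_i(-)e_j$ for $i,j\in F$. In $\bigoplus_ke_iAe_k\otimes e_kVe_j$ only the summands with $k\in F$ contribute, and for these $\eta$ has trace $C^\epsilon_{kj}$ on $e_kVe_j$. Also $\eta(\omega_i)=\omega_i$ for $i\in F$. The five matrices of traces are thus
\[
-t^h,\qquad-t^2H^\eta(t),\qquad tH^\eta(t)C^\epsilon,\qquad H^\eta(t),\qquad1.
\]
Their alternating sum is zero, which is the claim.
\end{proof}

Since $C^\epsilon$ is real and skew-symmetric, $\CC^F=\ker C^\epsilon\oplus\im C^\epsilon$, and $C^\epsilon$ is invertible on its image. By Lemma \ref{twisted}, $H^\eta(t)$ acts on $\ker C^\epsilon$ as the scalar $(1-t^h)/(1-t^2)$, whose value at $t=1$ is $h/2\neq0$. On $\im C^\epsilon$ it acts as $(1-t^h)(1-C^\epsilon t-t^2)^{-1}$, which vanishes at $t=1$ and has derivative $h(C^\epsilon)^{-1}$ there. Lemma \ref{derivative} now gives
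\[
Y^*=\im C^\epsilon,\qquad Y=\CC^F/\ker C^\epsilon,\qquad\beta(C^\epsilon e_j)=\tfrac h2\,\varphi_0(\omega_j).
\]
This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{matrices}
We express part (7) in the bases of \cite{Eu1}, with the vertices labeled as there.

The space $K$ is nonzero only for $D_{n+1}$ with $n$ even and for $E_6$. In the first case it is spanned by $e_n-e_{n+1}$, which $C$ kills, and $h=2n$. In the second case it has basis $e_1-e_5$, $e_2-e_4$, which $C$ interchanges, and $h=12$. We get
\[
M_\alpha=(-n)\qquad\text{and}\qquad M_\alpha=\begin{pmatrix}-8&-4\\-4&-8\end{pmatrix},
\]
respectively.

For $\beta$, choose $I'\subset F$ such that the $\varphi_0(\omega_i)$, $i\in I'$, form a basis of $Y$, and let $(\varepsilon_i)_{i\in I'}$ be the dual basis of $Y^*$. Then $C^\epsilon e_j=\sum_{i\in I'}C^\epsilon_{ij}\varepsilon_i$, so
\[
M_\beta=\tfrac h2\,\big(C^\epsilon|_{I'\times I'}\big)^{-1}.
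\]
In \cite{Eu1}, $I'$ is $\{2,\dots,n\}$ for $D_{n+1}$ with $n$ odd, $\{2,\dots,n-1\}$ for $D_{n+1}$ with $n$ even, $\{1,\dots,6\}$ for $E_7$, and $F$ for $E_6$ and $E_8$. These choices give the matrices listed at the end of \cite[Subsection 15.5]{Eu1}.
\end{remark}

\end{document}
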